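\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Prob{\mathbb P}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\T{\mathcal T}
\def\bT{\boldsymbol{\mathcal T}}
\def\TTT{\boldsymbol{\mathsf T}}
\def\Ord{\tilde{\mathcal O}}
\def\eps{\varepsilon}
\def\htop{h_{\mathsf{top}}}

\begin{document}
\title[Asymptotic pairs and entropy zero]{Asymptotic pairs and entropy zero for amenable groups: a simpler proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downarowicz and Wi\c{e}cek gave three conditions, stated in terms of asymptotic pairs in extensions, to characterize the actions of a countable amenable group that have topological entropy zero. We show that one of them is too strong: it fails for a $\Z$-subshift of entropy zero. We restrict this condition to the pairs that the original argument treats, leave the other two unchanged, and prove the resulting characterization. One circle-valued coordinate replaces the original infinite tower of extensions, and the chain rule replaces the transfer of entropy by orbit equivalence. The implication that had been deduced from the false condition receives an independent proof, valid for all countably infinite amenable groups.
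\end{abstract}

\maketitle

\section{Introduction}
Two distinct points of a compact metric space are \emph{asymptotic} under a homeomorphism if the distance between their forward iterates tends to zero. Blanchard, Host and Ruette \cite{BHR} found such pairs in every system of positive entropy, and Downarowicz and Lacroix \cite{DL} removed them from every system of entropy zero by passing to an extension. The first result was carried over to orderable amenable groups in \cite{HXY} and \cite{BKS}.

For a general countable amenable group $G$, Downarowicz and Wi\c{e}cek \cite{DW} measure asymptoticity along an order $\prec$ of type $\Z$ drawn from a multiorder, a notion introduced in \cite{DOWZ}. Their main theorem \cite[Theorem~5.7]{DW} asserts the equivalence of four conditions on a topological action $(X,G)$ (the terms are defined in Sections~\ref{s2} and~\ref{s4}):
\begin{enumerate}[(a)]
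\item $\htop(X,G)=0$.
\item For each ordered tiling system $\TTT$ of entropy zero, some extension of $X$ has no $\prec$-asymptotic pairs for any order $\prec\,\in\Ord_{\TTT}$.
\item For some multiorder $\nu$, some extension of $X$ has no $\prec$-asymptotic pairs for $\nu$-almost every $\prec$.
\item For some multiorder $\nu$, some extension of $X$ has no $\prec$-asymptotic pairs for a set of orders $\prec$ of positive measure $\nu$.
\end{enumerate}

This cannot be proved as stated, because \emph{the implication from {\rm(a)} to {\rm(b)} is false}, even for $G=\Z$ (Theorem~\ref{counter}). The extension built in \cite{DW} factors onto $\TTT$, so its points carry orders of their own. What the construction excludes are the $\prec$-asymptotic pairs whose two points both carry the order $\prec$, called $\varphi$-asymptotic there. The last step in the proof of \cite[Theorem~5.5]{DW} passes from these pairs to all pairs. Without that step one obtains the following condition.
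\begin{enumerate}
\item[(b$'$)] For each ordered tiling system $\TTT$ of entropy zero there is an extension of $X\times\TTT$ in which, for every $\prec\,\in\Ord_{\TTT}$, no two points lying over $\prec$ are $\prec$-asymptotic.
\end{enumerate}
We prove that (a), (b$'$), (c) and (d) are equivalent. In (c) and (d) all pairs are considered, as in \cite{DW}.

Our replacement for the argument of \cite{DW} consists of Section~\ref{s3} and Subsection~\ref{ss-circle}. It does without the invariance of conditional entropy under orbit equivalence, relative Pinsker algebras, odometric tiling systems, the conditional variational principle, the prolongation of multifunctions and the infinite iteration of extensions. The remaining constructions serve to prove that (a) implies (c). In \cite{DW} this is deduced from (b), and we know of no other earlier proof. Besides standard facts on entropy and invariant measures, including the variational principle, we use two results, both also used in \cite{DW}: the existence of zero-dimensional principal extensions \cite{H} and of tiling systems \cite{DHZ}.

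Section~\ref{s2} fixes the notation for multiorders. Section~\ref{s3} produces asymptotic pairs from positive entropy. Section~\ref{s4} recalls array systems and tilings and presents the counterexample. Section~\ref{s5} constructs the extensions required in (b$'$) and (c), and ends with the characterization.

\section{Multiorders and asymptotic pairs}\label{s2}
Throughout, $G$ is a countably infinite amenable group with unit $e$. Actions are by homeomorphisms of compact metric spaces, F{\o}lner sets are almost invariant under left multiplication, and logarithms are to base $2$. A \emph{translate} of $F\subset G$ is a set $Fg$. The group shifts functions on $G$ by $(hx)(g)=x(gh)$. A random function on $G$, or a random subset of $G$, is \emph{invariant} if its law is shift-invariant.

Let $\Ord\subset\{0,1\}^{G\times G}$ be the Borel set of total orders on $G$ isomorphic to $(\Z,<)$. For $\prec\,\in\Ord$, let $k\mapsto k^\prec$ be the increasing bijection $\Z\to G$ with $0^\prec=e$. The group acts on total orders: $a$ precedes $b$ in $g(\prec)$ when $ag\prec bg$. Thus
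\begin{equation}\label{cocycle}
i^{g(\prec)}g=(i+k)^\prec\qquad\text{if }g=k^\prec.
\end{equation}

\begin{defn}
A \emph{multiorder} is an invariant Borel probability measure $\nu$ on $\Ord$. Distinct points $y,y'$ of an action $(Y,G)$ are \emph{$\prec$-asymptotic} if $d(k^\prec y,k^\prec y')\to0$ as $k\to+\infty$.
\end{defn}

By \eqref{cocycle}, the set of orders for which $Y$ has an asymptotic pair is invariant.

\begin{fact}\label{typeZ}
An invariant random total order on $G$ whose bounded intervals are almost surely finite belongs to $\Ord$ almost surely.
\end{fact}
\begin{proof}
The events ``$g$ is the largest element'', $g\in G$, are disjoint and equally likely, hence null. The same holds for the smallest element.
\end{proof}

\section{Asymptotic pairs in actions of positive entropy}\label{s3}
We follow the Rokhlin--Sinai construction \cite{RS} that underlies \cite{BHR}, keeping only the part that is needed. The first lemma is a classical form of Pinsker's formula.

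Let $\tau$ be an automorphism of a probability space and let $\Sigma=\tau^{-1}\Sigma$ be a sub-sigma-algebra. The symbol $H$ without a subscript denotes entropy conditioned additionally on $\Sigma$. For a finite partition $\cR$ put $\cR_I=\bigvee_{k\in I}\tau^{-k}\cR$ and $\cR^+=\cR_{[1,\infty)}$. Recall that $h(\cR):=H(\cR|\cR^+)=\lim_N\frac1NH(\cR_{[0,N)})$.

\begin{lem}\label{pinsker}
If $\cP,\cQ,\cR$ are finite partitions and $\cR$ refines $\cP$, then
\[
\lim_{n\to\infty}H(\cP|\cR^+\vee\cQ_{[n,\infty)})=H(\cP|\cR^+).
\]
\end{lem}
\begin{proof}
We may assume that $\cQ$ refines $\cR$. The numbers $a_n=H(\cR|\cR^+\vee\cQ_{[n,\infty)})$ are nondecreasing and at most $h(\cR)$. By the chain rule,
\begin{align*}
a_1+\dots+a_N=H(\cR_{[0,N)}|\cQ_{[N,\infty)})
&\ge H(\cQ_{[0,N)}|\cQ_{[N,\infty)})-H(\cQ_{[0,N)}|\cR_{[0,N)})\\
&=Nh(\cQ)-H(\cQ_{[0,N)})+H(\cR_{[0,N)}).
\end{align*}
Dividing by $N$ gives $a_n\to h(\cR)$. Since $\cR$ refines $\cP$, we have
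\[
0\le H(\cP|\cR^+)-H(\cP|\cR^+\vee\cQ_{[n,\infty)})\le h(\cR)-a_n.\qedhere
\]
\end{proof}

\begin{thm}\label{positive}
Let $\mu$ be an invariant measure of positive entropy on $X$, let $\nu$ be a multiorder, and let $Y$ be an extension of $X$. Suppose that an invariant measure $\lambda$ on $Y\times\Ord$ projects to $\mu\times\nu$. Then every Borel set of full measure $\lambda$ contains points $(y,\prec)$ and $(y',\prec)$ such that $y,y'$ are $\prec$-asymptotic.
\end{thm}
\begin{proof}
We use the successor map of \cite{DOWZ}, given by $\tau(y,\prec)=(gy,g(\prec))$ with $g=1^\prec$. By \eqref{cocycle}, it is invertible and $\tau^k$ moves $(y,\prec)$ by the element $k^\prec$. It preserves $\lambda$, being a bijection given piecewise by elements of $G$. Let $\Sigma$ be generated by the order coordinate.

Choose a finite partition $\cP$ of $X$ with $\eta=h(\mu,G,\cP)>0$, and write $\cP^F=\bigvee_{g\in F}g^{-1}\cP$. We regard $\cP$ also as a partition of $Y\times\Ord$. We first show, by Kieffer's averaging argument \cite{K}, that
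\begin{equation}\label{kieffer}
H(\cP|\cP^+)\ge\eta.
\end{equation}
Fix $n$ and put $A(\prec)=\{1^\prec,\dots,n^\prec\}$. For finite $F\subset G$ and any $\prec$,
\[
H_\mu(\cP^F)=\sum_{g\in F}H_\mu\bigl(g^{-1}\cP\,\big|\,\cP^{\{f\in F:\,g\prec f\}}\bigr).
\]
The first $n$ successors of $g$ form the set $A(g(\prec))g$. If it lies in $F$, the term indexed by $g$ is at most $H_\mu(\cP|\cP^{A(g(\prec))})$. In any case it is at most $\log|\cP|$. Integrating against the invariant measure $\nu$, we get
\[
\frac{H_\mu(\cP^F)}{|F|}\le\int H_\mu(\cP|\cP^{A(\prec)})\,d\nu
+\log|\cP|\int\frac{|\{g\in F:A(\prec)g\not\subset F\}|}{|F|}\,d\nu.
\]
The first integral equals $H(\cP|\cP_{[1,n]})$, because $\lambda$ projects to a product. The second tends to zero along a F{\o}lner sequence, by bounded convergence. Letting $n\to\infty$ yields \eqref{kieffer}.

Let $\cQ^j$ be a finite Borel partition of $Y$ into sets of diameter at most $1/j$. Put $\cR^0=\cP$ and $\cR^j=\cR^{j-1}\vee\tau^{-n_j}\cQ^j$. By \eqref{kieffer} and Lemma~\ref{pinsker}, the integers $n_j$ can be chosen successively so that $H(\cP|(\cR^j)^+)>\eta/2$. By martingale convergence, $\cP$ has positive entropy given the countably generated sigma-algebra $\Sigma\vee\bigvee_j(\cR^j)^+$.

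Disintegrate $\lambda$ over this sigma-algebra. Almost every conditional measure is carried by a single atom and by the given set of full measure, and with positive probability it charges two cells of $\cP$. Hence that set contains two points in the same atom and in different cells of $\cP$. They have the form $(y,\prec)$, $(y',\prec)$ with $y\ne y'$, and $d(k^\prec y,k^\prec y')\le1/j$ for all $k>n_j$.
\end{proof}

\section{Array systems and tiling-based multiorders}\label{s4}
\subsection{Array systems}
Every action has a zero-dimensional principal extension \cite[Theorem~3.2]{H}. By the variational principle \cite{MO}, this gives the following.

\begin{thm}[Huczek]\label{huczek}
Every action of topological entropy zero has a zero-dimensional extension of topological entropy zero.
\end{thm}

For a zero-dimensional $X$ we fix a refining sequence of finite clopen partitions that separates points, and let $x_n(g)$ be the cell of the $n$th partition containing $gx$. Thus $x\neq x'$ if and only if, for some $g$, we have $x_n(g)\ne x'_n(g)$ for all large $n$. Put $\cB_n(F)=\{x_n|_F:x\in X\}$. If $\htop(X,G)=0$, then for each $n$,
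\begin{equation}\label{few}
\log|\cB_n(F)|=o(|F|)\quad\text{along every F{\o}lner sequence.}
\end{equation}

\subsection{Ordered tiling systems}
Let $\cS$ be a finite collection of \emph{shapes}, that is, of finite subsets of $G$ containing $e$. As in \cite[Definition~4.2]{DW}, one set may be listed under several names. A \emph{tiling} is a partition of $G$ into \emph{tiles} $Sc$, each with a specified shape $S\in\cS$ and \emph{center} $c$. We identify a tiling with the symbolic configuration that has the symbol $(S,s)$ at the point $sc$ of each tile $Sc$.

\begin{defn}
An \emph{ordered tiling system} is a nonempty closed invariant set $\TTT$ of sequences $\bT=(\T_k)_{k\ge0}$, where $\T_k$ is a tiling with shapes in $\cS_k$, such that:
\begin{enumerate}
\item $\cS_0=\{\{e\}\}$, and the shapes of all levels together form a F{\o}lner sequence;
\item each $S\in\cS_{k+1}$ has a fixed, linearly ordered partition into \emph{subtiles} with shapes in $\cS_k$, and $\T_k$ divides each tile $Sc$ of $\T_{k+1}$ by the translate of this partition.
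\end{enumerate}
\end{defn}

The orders of subtiles can be chosen freely, so \cite[Theorem~5.2]{DHZ} gives:

\begin{thm}[Downarowicz--Huczek--Zhang]\label{dhz}
The group $G$ has an ordered tiling system of topological entropy zero.
\end{thm}

By recursion, the elements of every tile are linearly ordered, and smaller tiles are intervals of larger ones. An interval of a tile will be called a \emph{segment} of $\bT$. If any two elements of $G$ share a tile, these orders combine into a total order $\prec_{\bT}$ with finite bounded intervals. We call $\bT$ \emph{straight} if this is so and $\prec_{\bT}\,\in\Ord$. The orders of the straight elements form the \emph{tiling-based multiorder} $\Ord_{\TTT}$. A point in an extension of $\TTT$ \emph{lies over} $\prec$ if its image $\bT$ is straight and $\prec_{\bT}\,=\,\prec$.

\begin{fact}[see \cite{DOWZ}]\label{straight}
For any invariant measure on $\TTT$, almost every $\bT$ is straight.
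\end{fact}
\begin{proof}
By invariance, the probability that $\T_k$ has the symbol $(S,s)$ at $e$ does not depend on $s\in S$. Hence the tile of $\T_k$ containing $e$ misses a given $g$ with probability at most $\max_{S\in\cS_k}|gS\setminus S|/|S|$, which tends to zero. Now apply Fact~\ref{typeZ}.
\end{proof}

\subsection{A counterexample}
In a tiling-based order the successors of $e$ can be so sparse that asymptotic pairs are forced by the pigeonhole principle.

\begin{thm}\label{counter}
There are a subshift $X\subset\{0,1\}^\Z$ and an ordered tiling system $\TTT$ on $\Z$, both of entropy zero, such that every extension of $X$ has a $\prec$-asymptotic pair for some $\prec\,\in\Ord_{\TTT}$.
\end{thm}
\begin{proof}
Put $L_0=1$, $m_k=(k+2)L_k$ and $L_{k+1}=2m_kL_k$. A \emph{$k$-interval} is a set $iL_k+[0,L_k)$ with $i\in\Z$. Let
\[
A_K=\Bigl\{\sum_{k<K}d_kL_k:\ 1\le d_k\le m_k\Bigr\}\subset[0,L_K),\qquad |A_K|=2^{-K}L_K.
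\]
Let $X$ consist of the sequences that have, for every $k$, at most $2|A_k|$ ones in any $L_k$ consecutive places. The density of ones tends to zero uniformly, so $X$ has entropy zero. A $k$-interval contains at most $|A_k|$ points of $A_K$, so all sequences supported in $A_K$ belong to $X$.

The shapes of level $k$ are copies of $[0,L_k)$ named by the tuples $(\rho_0,\dots,\rho_{k-1})$, where $\rho_i$ is any linear order on $\{0,\dots,2m_i-1\}$. The shape $(\rho_0,\dots,\rho_k)$ is divided into $2m_k$ subtiles of shape $(\rho_0,\dots,\rho_{k-1})$. They are numbered from left to right, starting at $0$, and ordered by $\rho_k$. Let $\TTT$ consist of all compatible sequences $(\T_k)$ in which each $\T_k$ uses a single shape. There are finitely many tilings at each level, so $\TTT$ has entropy zero.

Let $\pi:Y\to X$ be an extension, with the action on $Y$ generated by $T$. Take finite partitions $\cQ^j$ of $Y$ into sets of diameter at most $1/j$, and integers $k_1<k_2<\cdots$ with $k_j+2\ge2^{j+1}\log|\cQ^j|$. Fix $K$. For $a\in A_K$ and $k<K$, let $J_k(a)$ be the leftmost $k$-interval in the $(k+1)$-interval containing $a$. For given $k$ there are at most $|A_K|/m_k$ such intervals.

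Lift each of the $2^{|A_K|}$ sequences supported in $A_K$ to a point $y\in Y$. Record the cell of $\cQ^j$ containing $T^ny$, for all $j$ with $k_j<K$ and all $n\in\bigcup_aJ_{k_j}(a)$. The logarithm of the number of possible records is at most
\[
\sum_{j\ge1}\frac{|A_K|}{m_{k_j}}L_{k_j}\log|\cQ^j|\le\frac{|A_K|}2.
\]
So two lifts have the same record. Their images in $X$ differ at some $a\in A_K$. Apply $T^a$ to both lifts, and let $K\to\infty$ along a subsequence on which the resulting points converge and each digit $d_k$ of $a$ stabilizes. We obtain points $y,y'$ with $\pi(y)(0)\ne\pi(y')(0)$, and digits $d_k\in[1,m_k]$, such that, with $a_k=\sum_{i<k}d_iL_i$,
\begin{equation}\label{close}
d(T^ny,T^ny')\le1/j\qquad\text{for all }n\in W_j:=[0,L_{k_j})-a_{k_j+1}.
\end{equation}

Choose $\rho_k$ ending with $d_k,0$ if $k$ is one of the $k_j$, and ending with $d_k$ otherwise. Let $\bT\in\TTT$ use these orders and have the tiles $[0,L_k)-a_k$. Each of these tiles is subtile number $d_k$ of the next one. They exhaust $\Z$, since $0<d_k<2m_k-1$. As $d_k$ is never first in $\rho_k$, infinitely many integers precede $0$. The integers that follow $0$ are exactly those in $\bigcup_jW_j$. Hence $\bT$ is straight, and $y,y'$ are $\prec_{\bT}$-asymptotic by \eqref{close}.
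\end{proof}

\section{Extensions without asymptotic pairs}\label{s5}
\subsection{Pairs lying over a tiling-based order}\label{ss-circle}
As in \cite{DL} and \cite{DW}, an odometer cuts the order into intervals, and each interval carries a code of the preceding one. We write all the codes at once into the increments of a circle-valued coordinate. Circle extensions defined by series of small coboundaries are a classical device (see \cite{F}).

\begin{thm}\label{circle}
If $(X,G)$ and an ordered tiling system $\TTT$ have entropy zero, then $X\times\TTT$ has an extension in which, for every $\prec\,\in\Ord_{\TTT}$, no two points lying over $\prec$ are $\prec$-asymptotic.
\end{thm}
\begin{proof}
Let $\hat X$ be a zero-dimensional extension of $X\times\TTT$ of entropy zero (Theorem~\ref{huczek}). The sets $\cB_n$ refer to $\hat X$. Fix $n$ and $\eps>0$. By \eqref{few} there is $k$ with $\log|\cB_n(S)|\le\eps|S|$ for all $S\in\cS_k$. A segment $I$ contains all but at most two of the tiles of level $k$ that it meets, so
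\[
\log|\cB_n(I)|\le\eps\bigl(|I|+2\max_{S\in\cS_k}|S|\bigr).
\]
Put $q_n=4^n$. By this estimate there is a power of two $p_n\ge2q_n$ such that, for every segment $I$ of length $p_n$, the blocks in $\cB_n(I)$ can be given distinct binary \emph{code words} of length $p_n/(2q_n)$. We choose one such code for each ordered set $I$, compatibly with translations.

Let $\Z_2$ denote the $2$-adic integers. For $i\in\Z_2$, put $s_n(i)=1$ if the residue of $i$ modulo $2q_n$ lies in $[0,q_n)$, and $s_n(i)=-1$ otherwise. Let $Y$ consist of the tuples
\[
(x,r,(b_n)_{n\ge1},w),\qquad x\in\hat X,\quad r\in\Z_2^G,\quad b_n\in\{0,1\}^G,\quad w\in(\R/\Z)^G,
\]
that obey the following rules, in which segments are those of the image of $x$ in $\TTT$.
\begin{enumerate}
\item If $(g,g^+)$ is a two-element segment, then $r(g^+)=r(g)+1$.
\item If a segment of length $2p_n$ starts at a point $g$ with $r(g)\equiv0\pmod{p_n}$, and $I,J$ are its first and second halves, then $b_n|_J$ is the code word of $x_n|_I$ with each digit repeated $2q_n$ times.
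\item If $(g,g^+)$ is a two-element segment, then
\[
w(g^+)-w(g)=\sum_{n\ge1}\frac{s_n(r(g))\,b_n(g)}{2q_n}\pmod 1.
\]
\end{enumerate}
Each rule has an open hypothesis and a closed conclusion, so $Y$ is compact. It is clearly invariant. For any $x$, the relation $g\mapsto g^+$ splits $G$ into chains without cycles, and along each chain we can choose first $r$, then the $b_n$, and then $w$. Thus $Y$ is an extension of $\hat X$.

Suppose that $y,y'\in Y$ lie over $\prec$ and are $\prec$-asymptotic. Identify $G$ with $\Z$ by means of $\prec$. For both points the segments are exactly the finite intervals. The difference $r-r'$ is constant and tends to zero, so $r=r'$. The difference $\theta=w-w'$ also tends to zero at $+\infty$. If $x=x'$, then $b_n=b_n'$ for all $n$, so $\theta$ is constant. Then $\theta=0$ and $y=y'$, which is excluded.

Hence there is $g$ with $x_n(g)\ne x'_n(g)$ for all large $n$. For such $n$, rule (2) gives an interval $[a,a+2q_n)$, with $a>g$ and $r(a)\equiv0\pmod{2q_n}$, on which $b_n$ and $b_n'$ are different constants. We compute $\theta(a+2q_n)-\theta(a+q_n)$ by summing rule (3) over the second half of this interval.

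The terms of index $n$ contribute $\pm\frac12$. Those of an index $i<n$ contribute $0$, because the range of summation is a union of full periods of $s_i\circ r$, on each of which $b_i$ and $b_i'$ are constant. Those of indices $i>n$ contribute at most $\sum_{i>n}q_n/(2q_i)=\frac16$ in absolute value. So $\theta(a+q_n)$ and $\theta(a+2q_n)$ are at least $\frac13$ apart. Both arguments exceed $g+4^n$ and $n$ is arbitrarily large, which contradicts $\theta\to0$.
\end{proof}

\subsection{Multiorders that detect differences}
We turn to condition (c), where all pairs must be treated but the multiorder is ours to choose. We shall build an extension in which the differences between any two points meet certain sparse random sets, and an order that places large parts of these sets after $e$.

A \emph{floor} of $(Y,G)$ is a continuous equivariant map $f$ into a full shift over a finite alphabet. We write $D_f(y,y')=\{g:f(y)(g)\ne f(y')(g)\}$.

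\begin{defn}
A floor $f$ is \emph{detectable} on a closed set $R\subset Y\times Y$ if for every $\eps>0$ there is an invariant random set $\Lambda\subset G$ with $\Prob(e\in\Lambda)<\eps$ such that, almost surely, $\Lambda$ meets all the nonempty sets $D_f(y,y')$ with $(y,y')\in R$.
\end{defn}

The next fact is the min-hash construction of \cite{B}.

\begin{fact}\label{minhash}
For every finite $B\subset G$ and $\eps>0$ there is an invariant random function $u:G\to(0,1)$ with finite level sets that is constant on $B$ with probability greater than $1-\eps$.
\end{fact}
\begin{proof}
Let $\xi(g)$, $g\in G$, be independent and uniform on $(0,1)$, and put $u(g)=\min_{a\in F}\xi(ag)$ with $F$ finite. Almost surely each level set lies in a translate of $F^{-1}$. Moreover $\Prob(u(g)=u(e))=|Fg\cap F|/|Fg\cup F|$. Take for $F^{-1}$ a set far enough along a F{\o}lner sequence.
\end{proof}

\begin{lem}\label{order}
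Let $f_i$ be floors of $Y$ detectable on $R_i$, $i\ge1$. There is a multiorder $\nu$ such that, for $\nu$-almost every $\prec$ and every $i$, each $\prec$-asymptotic pair $(y,y')\in R_i$ satisfies $f_i(y)=f_i(y')$.
\end{lem}
\begin{proof}
We choose finite sets $\{e\}=B_0\subset B_1\subset\cdots$ exhausting $G$ and invariant random sets $\Lambda_j$. Given $B_{j-1}$, let $\Lambda_j$ be a union of independent sets witnessing the detectability of $f_1,\dots,f_j$, so sparse that $\Prob(\Lambda_j\cap B_{j-1}\ne\emptyset)<2^{-j}$. The pairs in $R_i$ for which $D_{f_i}$ meets $B_{j-1}$ form a compact set, and each condition $g\in D_{f_i}$ is open. So, almost surely, a finite part of $\Lambda_j$ meets all these sets $D_{f_i}$, $i\le j$. We can therefore take $B_j$ so large that, with probability greater than $1-2^{-j}$, for all $i\le j$ and all pairs in $R_i$,
\begin{equation}\label{catch}
D_{f_i}\cap B_{j-1}\ne\emptyset\ \Longrightarrow\ D_{f_i}\cap\Lambda_j\cap B_j\ne\emptyset.
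\end{equation}

Let $u_j$ be given by Fact~\ref{minhash} for $B_{j-1}$ and $2^{-j}$, and let $v_0:G\to(0,1)$ have independent uniform values. Take $v_0$ and all the $u_j$ and $\Lambda_j$ independent, and put $v_j=u_j+\mathbf 1_{\Lambda_j}$ for $j\ge1$. By the Borel--Cantelli lemma, almost surely, for all large $j$, condition \eqref{catch} holds, $\Lambda_j$ misses $B_{j-1}$, and $v_j$ is constant on $B_{j-1}$.

For $g\ne h$ there is thus a largest $j$ with $v_j(g)\ne v_j(h)$. Declare $g\prec h$ if $v_j(g)<v_j(h)$. This lexicographic rule defines an invariant random total order. Every element between $g$ and $h$ has the same value of $v_{j+1}$ as they do, so bounded intervals are finite. By Fact~\ref{typeZ}, the law $\nu$ of $\prec$ is a multiorder.

For large $j$ the sets $\Lambda_j\cap B_j$ are pairwise disjoint. Each of their elements $g$ follows $e$, since $v_j(g)>1>v_j(e)$ and $v_l(g)=v_l(e)$ for $l>j$. By \eqref{catch}, every nonempty $D_{f_i}(y,y')$ with $(y,y')\in R_i$ contains infinitely many elements following $e$. Such a pair is not $\prec$-asymptotic.
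\end{proof}

We shall twice verify detectability by passing differences down through a sequence of floors. In both cases we recursively choose finite sets $Q_n,E_n$ containing $e$, where $E_n$ depends on $Q_n$, and
\begin{equation}\label{scales}
Q_1=\{e\},\qquad Q_{n+1}=E_nF_n^{-1}F_n,\quad\text{with $F_n$ any set of $n|E_n|$ elements.}
\end{equation}

\begin{lem}\label{relay}
Assume \eqref{scales}. Let $f_n$, $n\ge1$, be floors of $Y$, and let $R\subset Y\times Y$ be closed. Suppose that for each pair in $R$ the sets $D_n=D_{f_n}$ satisfy:
\begin{enumerate}[(i)]
\item if $D_n\ne\emptyset$, then $D_n$ contains a translate of $Q_n$, and $D_{n+1}\neq\emptyset$;
\item if $E_nh\subset D_{n+1}$, then $D_n\cap E_nh$ contains a translate of $Q_n$.
\end{enumerate}
Then $f_1$ is detectable on $R$, and $D_1=\emptyset$ implies $D_n=\emptyset$ for all $n$.
\end{lem}
\begin{proof}
Since $Q_{n+1}\supset E_n$, induction on $n$ using (ii) gives
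\begin{equation}\label{down}
E_nh\subset D_{n+1}\ \Longrightarrow\ D_1\cap E_nh\ne\emptyset.
\end{equation}
Together with (i), this proves the last assertion.

Fix $n$. Consider the sets $M\subset G$ that meet every translate of $F_n^{-1}F_n$ and for which the translates $F_nh$, $h\in M$, are disjoint. Any maximal set with the second property has the first, so these sets form a nonempty subshift. Draw $M$ from an invariant measure on it. Disjointness gives $\Prob(e\in M)\le1/|F_n|$, so $\Lambda=E_nM$ satisfies $\Prob(e\in\Lambda)\le1/n$. If $D_1\ne\emptyset$, then by (i) the set $D_{n+1}$ contains a translate of $E_nF_n^{-1}F_n$, and hence a set $E_nh$ with $h\in M$. By \eqref{down}, $D_1$ meets $\Lambda$.
\end{proof}

\subsection{A detectable free action}
Tilings will be used to encode $X$, so the two points of an asymptotic pair must be made to carry the same tilings. The first step is a free action that does not depend on $X$. Like the free subshifts of \cite{GJS}, it is built from a hierarchy of marker sets. Each marker will display a word that identifies both its label and its position.

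\begin{lem}\label{words}
Let $Q,K'\subset G$ be finite, with $e\in Q$. There exist a finite set $U\ni e$, a finite symmetric set $K\supset K'\cup U^{-1}UU^{-1}U$, and functions $\omega_\ell:G\to\{0,1,2,3\}$ with support $U$, indexed by $\ell\in\cL=\{1,\dots,|K^3|\}\times\{0,1,2,3\}$, with the following property. Whenever $(\ell',v)\ne(\ell,e)$, the set $\{g\in U:\omega_\ell(g)\ne\omega_{\ell'}(gv)\}$ contains a translate of $Q$.
\end{lem}
\begin{proof}
Let $U\supset Q$ be a union of $m$ disjoint translates $Qu_i$, and let $K$ be the smallest admissible set. Choose the values $\omega_\ell(g)$, $g\in U$, independently and uniformly in $\{1,2,3\}$. The property is automatic for $v\notin U^{-1}U$, and the number of the remaining triples $(\ell,\ell',v)$ is bounded by a polynomial in $m$.

Fix such a triple. Each random value occurs in at most two of the inequalities $\omega_\ell(g)\ne\omega_{\ell'}(gv)$, $g\in U$, and none is compared with itself. With three values available, the inequalities can all be satisfied greedily. The event that they hold on $Qu_i$ involves at most $2|Q|$ values, so its probability is at least $9^{-|Q|}$. It shares values with at most $2|Q|$ of the other such events, so at least $m/(2|Q|+1)$ of them are mutually independent. The triple therefore fails with probability exponentially small in $m$. For large $m$, the union bound completes the proof.
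\end{proof}

\begin{lem}\label{free}
There is a free zero-dimensional action $(Z,G)$ with an injective floor that is detectable on $Z\times Z$.
\end{lem}
\begin{proof}
Enumerate $G=\{g_1,g_2,\dots\}$ and put $K_0=\{e\}$. Given $Q_n$ and $K_{n-1}$, apply Lemma~\ref{words} to $Q_n$ and $K_{n-1}^3\cup\{g_n\}$. This gives $U_n$, $K_n$ and words $\omega_\ell$, $\ell\in\cL_n$. Put $E_n=U_nK_n$ and define $Q_{n+1}$ by \eqref{scales}.

For $z\in(\cL_n\cup\{*\})^G$, call $c$ a \emph{marker} if $z(c)\neq*$, and call the first entry of $z(c)$ its \emph{color}. Let $Z_n$ be the subshift defined by these requirements:
\begin{itemize}
\item every translate of $K_n$ contains a marker;
\item distinct markers $c,c'$ satisfy $c'c^{-1}\notin K_n$, and have different colors if $c'c^{-1}\in K_n^3$.
\end{itemize}
Choosing the markers and then the colors greedily shows that $Z_n\ne\emptyset$. No $k\in K_n\setminus\{e\}$ fixes a point of $Z_n$. Otherwise a marker $c\in K_n$ and the marker $ck$ would have the same color, although $ckc^{-1}\in K_n^3$.

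The sets $U_nc$, for markers $c$ of $z\in Z_n$, are disjoint. Define a floor $\sigma_n$ of $Z_n$ by $\sigma_n(z)(gc)=\omega_{z(c)}(g)$ for $g\in U_n$ and markers $c$, and by $0$ elsewhere. It has the following property.
\begin{itemize}
\item[$(\star)$] If $c$ is a marker of $z$ and $z'(c)\ne z(c)$, then $\sigma_n(z)$ and $\sigma_n(z')$ differ throughout a translate of $Q_n$ contained in $U_nc$.
\end{itemize}
Indeed, since $K_n\supset U_n^{-1}U_nU_n^{-1}U_n$, at most one marker $c'$ of $z'$ has $U_nc'\cap U_nc\ne\emptyset$. If there is none, $\sigma_n(z')$ vanishes on $U_nc$. If there is one, Lemma~\ref{words} applies with $v=c(c')^{-1}$.

Next we map $Z_{n+1}$ into $Z_n$. Let $E$ be $K_n$ or $K_n^3$. The elements of $E\setminus\{e\}$ have no fixed points in $Z_{n+1}$, so this space has a finite clopen partition in which each cell is disjoint from its images under these elements. Go through the cells in turn, giving each point $z$ the least positive integer not yet given to a point of $Ez$. The result is a continuous function $\chi_E:Z_{n+1}\to\{1,\dots,|E|\}$. It takes the value $1$ on every set $Ez$, and $\chi_E(kz)\ne\chi_E(z)$ for $k\in E\setminus\{e\}$. Consequently,
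\[
\pi_n(z)(g)=\begin{cases}
\bigl(\chi_{K_n^3}(gz),\ \sigma_{n+1}(z)(g)\bigr)&\text{if }\chi_{K_n}(gz)=1,\\
*&\text{otherwise}
\end{cases}
\]
defines a continuous equivariant map $\pi_n:Z_{n+1}\to Z_n$. The inverse limit $Z$ of these maps is nonempty, compact and zero-dimensional. It is free because $\bigcup_nK_n=G$.

We apply Lemma~\ref{relay} to the floors $f_n(z)=\sigma_n(z_n)$, where $z=(z_n)_{n\ge1}\in Z$. Condition (i) follows from $(\star)$, since $z_n\ne z'_n$ implies $z_{n+1}\ne z'_{n+1}$. For (ii), suppose that $E_nh\subset D_{n+1}$, and take a marker $c\in K_nh$ of $z_n$. Then $c\in D_{n+1}$, so $z_n'(c)\ne z_n(c)$ by the formula for $\pi_n$. Now $(\star)$ gives a translate of $Q_n$ in $D_n\cap U_nc$, and $U_nc\subset E_nh$. Thus $f_1$ is detectable and determines all the $f_n$. It is injective, since each $\sigma_n$ is injective by $(\star)$.
\end{proof}

\subsection{Detectable tilings}
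Over $Z$ we keep only the tilings that cannot be improved by a finite change. Making interiors canonical is a familiar way to lower the entropy of a subshift (compare \cite{FT}). Here it forces differences to percolate.

\begin{lem}\label{tilings}
Let $(Z,G)$ be free and zero-dimensional, and let $\cS$ be the collection of shapes of some tiling. There is a closed invariant set $W$ of pairs $(z,t)$, with $z\in Z$ and $t$ a tiling with shapes in $\cS$, such that $W$ projects onto $Z$ and the floor $t$ is detectable on the set of pairs of points having the same $z$.
\end{lem}
\begin{proof}
Put $E=\bigcup_{S\in\cS}SS^{-1}$, and call $g,h$ \emph{adjacent} if $h\in Eg$. A configuration $t$ is a tiling exactly when $t(g)=(S,s)$ implies $t(s's^{-1}g)=(S,s')$ for all $s'\in S$. Each of these constraints involves two adjacent positions.

Order the symbols linearly and embed $Z$ in $\R$. By freeness, comparing $gz$ with $hz$ defines a total order $<_z$ on $G$. It depends equivariantly on $z$, and its restriction to a finite set is locally constant in $z$. Say that a tiling $t'$ \emph{improves} $(z,t)$ if it differs from $t$ on a nonempty finite set $L$ and has the smaller symbol at the $<_z$-first element of $L$. The same replacement on $L$ then improves all points near $(z,t)$. Hence the set $W$ of points with no improvement is closed, and it is invariant.

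Fix $z$ and a tiling $t_0$. For a finite $F\subset G$, take among the tilings equal to $t_0$ outside $F$ the lexicographically least one with respect to $<_z$. It has no improvement with $L\subset F$. Any limit point $t$ of these tilings, as $F$ increases to $G$, thus satisfies $(z,t)\in W$.

Let $(z,t),(z,t')\in W$, and let $D$ be the set where $t$ and $t'$ differ. If $D$ had a finite connected component, exchanging the contents of $t$ and $t'$ on it would give two tilings, one of which is an improvement. So all components of $D$ are infinite. Take $u$ from Fact~\ref{minhash} for $E$ and $\eps$, and put $\Lambda=\{g:u\text{ is not constant on }Eg\}$. Then $\Prob(e\in\Lambda)<\eps$. A connected set missing $\Lambda$ lies in one level set of $u$, so it is finite. Hence $\Lambda$ meets $D$ unless $D=\emptyset$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{allpairs}
If $\htop(X,G)=0$, then there are an extension $Y$ of $X$ and a multiorder $\nu$ such that, for $\nu$-almost every $\prec$, there are no $\prec$-asymptotic pairs in $Y$.
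\end{thm}
\begin{proof}
By Theorem~\ref{huczek} we may assume that $X$ is zero-dimensional. Suppose that $Q_n$ is given. In a sufficiently invariant set $S$, at least half of the elements $g$ satisfy $Q_ng\subset S$. A greedy choice then gives at least $|S|/(2|Q_n|^2)$ disjoint translates of $Q_n$ in $S$. Consider the binary blocks on $S$ that are constant on each of these translates and vanish elsewhere. By Theorem~\ref{dhz} and \eqref{few}, there is a tiling, with collection of shapes $\cS^{(n)}$, such that each shape $S$ has at least $2|\cB_n(S)|$ such blocks. Thus there are maps
\[
\kappa_{n,S}:\cB_n(S)\times\{0,1\}\to\{0,1\}^S\qquad(S\in\cS^{(n)})
\]
whose values at any two distinct arguments differ throughout a translate of $Q_n$. Put $E_n=\bigcup_{S\in\cS^{(n)}}SS^{-1}$, define $Q_{n+1}$ by \eqref{scales}, and continue.

Take $Z$ from Lemma~\ref{free}, and $W_n$ from Lemma~\ref{tilings} applied to $\cS^{(n)}$. Let $Y$ consist of the tuples $(x,z,(t_n)_{n\ge1},(b_n)_{n\ge1})$ with $x\in X$, $(z,t_n)\in W_n$ and $b_n\in\{0,1\}^G$, such that
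\begin{equation}\label{code}
b_n|_{Sc}=\kappa_{n,S}\bigl(x_n|_{Sc},\,b_{n+1}(c)\bigr)\quad\text{for every $n$ and every tile $Sc$ of $t_n$.}
\end{equation}
Here blocks on $Sc$ are identified with blocks on $S$. The set $Y$ is compact and invariant. Given $x$, $z$ and the $t_n$, the equations with $n\le N$ can be solved downward from $b_{N+1}=0$. By compactness they can all be solved at once, so $Y$ is an extension of $X$.

Let $R$ be the set of pairs of points of $Y$ with the same $z$ and the same tilings $t_n$. We check the hypotheses of Lemma~\ref{relay} for the floors $b_n$. If $b_n\ne b_n'$, then by \eqref{code} they differ throughout a translate of $Q_n$, and $b_{n+1}\ne b'_{n+1}$ or $x_n\ne x'_n$. In the latter case $x_{n+1}\ne x'_{n+1}$, so again $b_{n+1}\ne b'_{n+1}$. This is (i). The set $E_nh$ contains the tile $Sc$ of $t_n$ through $h$. If $b_{n+1}$ and $b'_{n+1}$ differ throughout $E_nh$, they differ at $c$, and \eqref{code} gives (ii).

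Apply Lemma~\ref{order} to the following floors of $Y$: the injective floor of $Z$, on all pairs; each $t_n$, on the pairs with the same $z$; and $b_1$, on $R$. For almost every $\prec$, a $\prec$-asymptotic pair has $z=z'$, therefore $t_n=t_n'$ for all $n$, and therefore $b_1=b_1'$. By Lemma~\ref{relay}, $b_n=b_n'$ for all $n$, and then $x=x'$ by \eqref{code}. So the two points coincide, a contradiction.
\end{proof}

\begin{thm}\label{main}
For every topological action $(X,G)$ of a countably infinite amenable group, conditions {\rm(a)}, {\rm(b$'$)}, {\rm(c)} and {\rm(d)} of the Introduction are equivalent. Condition {\rm(b$'$)} cannot be replaced by {\rm(b)}.
\end{thm}
\begin{proof}
Theorems~\ref{circle} and~\ref{allpairs} show that (a) implies (b$'$) and (c), and (c) clearly implies (d). The last assertion is Theorem~\ref{counter}. Assume now that $\htop(X,G)>0$.

Suppose that (d) holds for $Y$ and $\nu$. The orders admitting no asymptotic pair in $Y$ form an invariant set, which therefore contains an invariant Borel set $N$ with $\nu(N)>0$. By the variational principle, $Y$ carries an invariant measure $\mu$ of positive entropy. Theorem~\ref{positive}, applied to $Y$ as an extension of itself, to $\lambda=\mu\times\nu(\,\cdot\,|N)$ and to the set $Y\times N$, gives a contradiction.

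To refute (b$'$), take $\TTT$ from Theorem~\ref{dhz}, an invariant measure $m$ on $\TTT$, and an invariant measure $\mu$ of positive entropy on $X$. Let $Y$ be any extension of $X\times\TTT$. By amenability, $\mu\times m$ lifts to an invariant measure on $Y$. By Fact~\ref{straight}, almost every $y$ lies over an order $\prec_y$. The law $\lambda$ of $(y,\prec_y)$ satisfies the hypothesis of Theorem~\ref{positive} and is carried by the graph of $y\mapsto\,\prec_y$. Hence, for some $\prec\,\in\Ord_{\TTT}$, two points lying over $\prec$ are $\prec$-asymptotic.
\end{proof}

\begin{thebibliography}{DOWZ}

\bibitem[BHR]{BHR} F. Blanchard, B. Host and S. Ruette, \emph{Asymptotic pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 671--686.

\bibitem[B]{B} A. Z. Broder, \emph{On the resemblance and containment of documents}, in: Compression and Complexity of Sequences 1997, IEEE, 21--29.

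\bibitem[BKS]{BKS} W. Bu{\l}atek, B. Kami\'nski and J. Szyma\'nski, \emph{On the asymptotic relation of topological amenable group actions}, Topol. Methods Nonlinear Anal. \textbf{47} (2016), 43--54.

\bibitem[DHZ]{DHZ} T. Downarowicz, D. Huczek and G. Zhang, \emph{Tilings of amenable groups}, J. Reine Angew. Math. \textbf{747} (2019), 277--298.

\bibitem[DL]{DL} T. Downarowicz and Y. Lacroix, \emph{Topological entropy zero and asymptotic pairs}, Israel J. Math. \textbf{189} (2012), 323--336.

\bibitem[DOWZ]{DOWZ} T. Downarowicz, P. Oprocha, M. Wi\c{e}cek and G. Zhang, \emph{Multiorders in amenable group actions}, Groups Geom. Dyn. \textbf{18} (2024), 25--65.

\bibitem[DW]{DW} T. Downarowicz and M. Wi\c{e}cek, \emph{Asymptotic pairs in topological actions of amenable groups}, arXiv:2303.12923.

\bibitem[FT]{FT} J. Frisch and O. Tamuz, \emph{Symbolic dynamics on amenable groups: the entropy of generic shifts}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1187--1210.

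\bibitem[F]{F} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem[GJS]{GJS} S. Gao, S. Jackson and B. Seward, \emph{A coloring property for countable groups}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), 579--592.

\bibitem[HXY]{HXY} W. Huang, L. Xu and Y. Yi, \emph{Asymptotic pairs, stable sets and chaos in positive entropy systems}, J. Funct. Anal. \textbf{268} (2015), 824--846.

\bibitem[H]{H} D. Huczek, \emph{Zero-dimensional extensions of amenable group actions}, Studia Math. \textbf{256} (2021), 121--145.

\bibitem[K]{K} J. C. Kieffer, \emph{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. \textbf{3} (1975), 1031--1037.

\bibitem[MO]{MO} J. Moulin Ollagnier, \emph{Ergodic Theory and Statistical Mechanics}, Lecture Notes in Math. 1115, Springer, 1985.

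\bibitem[RS]{RS} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.

\end{thebibliography}
\end{document}
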